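# Almost sure Weyl law for elliptic systems without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-selfadjoint elliptic systems with a Gaussian perturbation of lower order. We prove (a) that on a compact manifold of any dimension, the large eigenvalues almost surely follow Weyl's law for every system of even order whose principal symbol has no eigenvalue on some ray, and (b) that on the circle, Bordeaux Montrieux's law and remainder hold without his separation hypothesis and without his restriction on the smoothness of the perturbation. Statement (a) is false for odd orders.

**Contents.** 1. Introduction. 2. Statement of the results. 3. Preliminary results. 4. The determinant of the unperturbed operator. 5. The determinant of the perturbed operator. 6. The probability of a small determinant. 7. Semiclassical reduction and proof of Theorem 2.3. 8. Proof of Theorem 2.5.

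## 1. Introduction

A non-selfadjoint operator typically has quasimodes inside the range of its symbol [DSZ], so very small perturbations can move its eigenvalues far. Hager [Ha] found, in dimension one, that a random perturbation distributes them according to Weyl's law. Hager and Sjöstrand [HS] treated nonlocal perturbations in all dimensions, and Sjöstrand [S1, S2] treated random potentials.

For the large eigenvalues of a fixed operator, the closest results are the following two. Bordeaux Montrieux [BM] proved an almost sure Weyl law for systems on the circle. He requires the characteristic points to be nondegenerate and to come in pairs over distinct base points, and the perturbation to be sufficiently rough. Bordeaux Montrieux and Sjöstrand [BS] treated compact manifolds, for scalar operators with the symmetry $P^*u=\overline{P\bar u}$. This symmetry makes the left and right singular vectors complex conjugate, so that a potential can couple them. It is assumed in [S1, S2], and also in later work on random potentials such as [NV] and [Be].

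In this work we treat systems in every dimension, and for even orders we remove the symmetry. We show that the obstruction to making the determinant large with a potential lies in the conjugations $P\mapsto e^{\psi}Pe^{-\psi}$, which fix every potential. For even orders, parity makes this obstruction negligible. A separate argument on the circle gives a theorem that contains the main theorem of [BM].

## 2. Statement of the results

Let $X$ be a compact connected Riemannian manifold of dimension $d$, without boundary. Let $P$ be an elliptic differential operator of order $m\ge1$ with smooth $n\times n$ coefficients, acting in $L^2(X;\mathbb C^n)$ with domain $H^m$. With $p$ its principal symbol, put
$$\Sigma=\bigcup_{T^*X}\sigma(p(x,\xi)),\qquad \mu(\Gamma)=\frac1{(2\pi)^d}\iint\#\big(\sigma(p(x,\xi))\cap\Gamma\big)\,dx\,d\xi .$$
Then $\mu(\lambda\Gamma)=\lambda^{d/m}\mu(\Gamma)$. Eigenvalues are counted with algebraic multiplicity, and $N(A,\Gamma)$ is the number of eigenvalues of $A$ in $\Gamma$. We use the domains
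$$\Gamma=\{te^{i\theta}:\ \theta_1\le\theta\le\theta_2,\ 0\le t\le g(\theta)\},\tag{2.1}$$
where $0<\theta_2-\theta_1<2\pi$ and $g>0$ is Lipschitz.

Let $(\mathcal Q,|\cdot|)$ be the Banach space of differential systems of order $\le m-1$ with continuous coefficients.

**Hypothesis 2.1.** $Q_\omega=\sum_j\zeta_j(\omega)Q_j$, where $Q_j\in\mathcal Q$, the $\zeta_j$ are independent standard complex Gaussian variables, and the series converges almost surely in $\mathcal Q$.

By Fernique's theorem, $|Q_\omega|$ has moments of all orders. For finite sums, $\sum c_jQ_j=\mathbb E[(\sum c_j\bar\zeta_j)Q_\omega]$. Hence $|\sum c_jQ_j|\le C\|c\|_{\ell^2}$ for all $c\in\ell^2$. The Cameron–Martin norm is $\|Q\|_{\mathcal H}=\min\{\|c\|_{\ell^2}:Q=\sum c_jQ_j\}$, and is infinite if there is no such $c$.

### Systems on a compact manifold

**Hypothesis 2.2.** $\Sigma\neq\mathbb C$, and there is $s\in\mathbb N$ such that $\|V\|_{\mathcal H}\le C\|V\|_{C^s}$ for all smooth matrix potentials $V$.

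For example, $Q_\omega$ may be a potential whose entries are independent Gaussian series in the eigenfunctions of the Laplacian, the $j$-th standard deviation lying between $j^{-\rho'}$ and $j^{-\rho}$, with any $\rho'\ge\rho>3/2$. Independent Gaussian terms of order $\le m-1$ may be added.

We call $P$ *symmetric* if $P^*u=\overline{P\bar u}$. For $0<\beta\le1$, we call a direction $\theta$ *$\beta$-regular* if
$$\mu\{|z|\le1,\ |\arg z-\theta|\le t\}=O(t^\beta).$$
By Lebesgue's differentiation theorem, almost every direction is $1$-regular.

Fix $\nu\in[1,n]$ such that $\|(p-z)^{-1}\|\le C\operatorname{dist}(z,\sigma(p))^{-\nu}$ on each bounded set of $(x,\xi,z)$. The value $\nu=n$ is always allowed, by Cramer's rule. The value $\nu=1$ is allowed if $p$ is uniformly diagonalizable.

The main result is the following.

**Theorem 2.3.** *Assume Hypotheses 2.1 and 2.2, and that $m$ is even or $P$ is symmetric. Then almost surely the spectrum of $P+Q_\omega$ is discrete, and the following holds for every $\Gamma$ as in (2.1).*

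*(a) If $\mu(\partial\Gamma)=0$, then $N(P+Q_\omega,\lambda\Gamma)=\lambda^{d/m}(\mu(\Gamma)+o(1))$ as $\lambda\to\infty$.*

*(b) If $\theta_1,\theta_2$ are $\beta$-regular and $\epsilon>0$, then for all $\lambda\ge1$,*
$$|N(P+Q_\omega,\lambda\Gamma)-\mu(\lambda\Gamma)|\le C(\omega,\Gamma,\epsilon)+\lambda^{(d-\kappa+\epsilon)/m},\qquad \kappa=\frac{\beta}{4\nu+\beta}.$$
*If $P$ is symmetric, one can take $\kappa=\beta/(2\nu)$.*

In the scalar symmetric case, the condition of finite order $N_0$ in [BS] gives $\beta=1/N_0$. We obtain $\kappa=1/(2N_0)$, where [BS] has $1/(2N_0+2)$. That paper also allows certain variances with faster than polynomial decay, which we do not treat. We do not claim that our exponents are optimal.

### Systems on the circle

Let $X=\mathbb R/2\pi\mathbb Z$, $m\ge2$, $p=A_m(x)\xi^m$ and $q_z=\det(p-z)$. Here $\Sigma=\mathbb C$ is allowed. Let $\Omega\subset\mathbb C\setminus\{0\}$ be an open cone such that $\{q_z,\bar q_z\}\ne0$ on $q_z^{-1}(0)$ for all $z\in\Omega$.

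**Hypothesis 2.4.** (i) For $z\in\Omega$, each fibre $T_x^*X$ contains as many zeros of $q_z$ with $\frac1{2i}\{q_z,\bar q_z\}>0$ as with $\frac1{2i}\{q_z,\bar q_z\}<0$.

(ii) For some $\alpha\le m-1$ and some $s$, we have $\|VD_x^\alpha\|_{\mathcal H}\le C\|V\|_{C^s}$ for all smooth matrix functions $V$.

Condition (i) is automatic for even $m$, because the bracket is then odd in $\xi$.

**Theorem 2.5.** *Assume Hypotheses 2.1 and 2.4, and let $\Gamma\setminus\{0\}\subset\Omega$. If the $Q_j$ have order $\le m-2$, there is a constant $C$ such that almost surely the spectrum of $P+Q_\omega$ is discrete and*
$$|N(P+Q_\omega,\lambda\Gamma)-\mu(\lambda\Gamma)|\le C(\omega)+C\lambda^{1/(2m)}\sqrt{\ln\lambda},\qquad\lambda\ge1.$$
*If terms of order $m-1$ are present, the same holds with $\lambda^\epsilon$ in place of $\sqrt{\ln\lambda}$, for every $\epsilon>0$.*

In [BM], each fibre contains at most one zero of each sign. The perturbation has order $\alpha_1$, its leading Fourier coefficients have size $\langle k\rangle^{-\rho}$, and $1<\rho<m-\alpha_1-\frac34$. These assumptions imply Hypothesis 2.4 and $\alpha_1\le m-2$. Theorem 2.5 gives the same remainder for every $\rho>1$.

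**Remark 2.6.** The law can fail for odd $m$. Let $P=e^{3i\epsilon\sin x}D_x^3$ with $\epsilon>0$ small, and let $z=e^{3i\theta}$ with $0<\theta<\epsilon$. The roots of $p-z$ are $\xi_0=e^{i(\theta-\epsilon\sin x)}$ and $e^{\pm2\pi i/3}\xi_0$. The mean $c$ of $\operatorname{Im}\xi_0$ is positive.

Choose a periodic $\psi$ with $\psi'=\operatorname{Im}\xi_0-c$. Then $p(x,\xi+i\psi')-z$ has no real zero. So for any $Q\in\mathcal Q$, the operator $e^{\psi/h}(h^3(P+Q)-z)e^{-\psi/h}$ is invertible for small $h$, locally uniformly in $\theta$. Thus closed subsectors of $\{0<\arg z<3\epsilon\}$ contain only finitely many eigenvalues, although $\mu$ has positive density there.

### Plan of the proof

We compare the logarithm of a determinant with a logarithmic potential of $\mu$, as in [Ha, HS]. As in [S1], we construct one good potential concentrated near finitely many points, and pass to random ones by complex analysis. The final dyadic argument is that of [BM].

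The new part is the construction of the potential (Lemmas 3.1 and 3.4, Proposition 4.2 and Section 5). The use of an infimum over conjugations was suggested by the capacity inequalities of [Gu, AO], and by imaginary gauge transformations in physics [HN, WSW]. No result of those four papers is used.

### Reminders and notation

Throughout, $h>0$ is small and $\ell=\ln(1/h)$. Constants are independent of $h$ and $z$. We write $\Psi^k$ for the classical $h$-pseudodifferential operators of order $k$, and use their standard calculus [DS, Zw]. The kernel of $B\in\Psi^{-1}$ satisfies, for all $j$ and $M$,
$$|\nabla^jB(x,y)|\le C_{j,M}\,h^{-d-j}u^{\frac12-d-j}(1+u)^{-M},\qquad u=\operatorname{dist}(x,y)/h.\tag{2.2}$$
We write $\|A\|_\star$ for the larger of the operator norms of $A$ on $L^1$ and $L^\infty$. It dominates the norm on $L^2$, and (2.2) gives $\|B\|_\star\le C$.

For a bounded operator let $s_j(A)=\inf_{\operatorname{rank}F<j}\|A-F\|$, so that $\|\Lambda^kA\|=s_1(A)\cdots s_k(A)$. Put
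$$\mathcal L(A)=\sum_j\ln_+s_j(A)=\sup_{k\ge0}\ln\|\Lambda^kA\|,\qquad A_\psi=e^\psi Ae^{-\psi},$$
where $\psi$ is a bounded real function or a real diagonal matrix. By the three lines theorem,
$$t\mapsto\ln\|\Lambda^kA_{t\psi}\|\quad\text{is convex.}\tag{2.3}$$

We use Cartan's estimate in the following form. Let $K$ be a compact subset of an open disc on which $F$ is holomorphic and $\ln|F|\le M$. If $\ln|F|\ge-M$ at some point of $K$, then
$$\operatorname{area}\{z\in K:\ln|F(z)|<-tM\}\le Ce^{-ct}.\tag{2.4}$$
The constants depend only on $K$ and the disc. In particular, $\|\ln|F|\|_{L^2(K)}\le CM$.

## 3. Preliminary results

The first lemma says that, after a diagonal conjugation, one principal minor controls all minors. The empty minor equals $1$.

**Lemma 3.1.** *For every $J\times J$ matrix $A$, there are $\psi\in\mathbb R^J$ and $I\subset\{1,\dots,J\}$ such that*
$$\mathcal L\big(A_\psi/(4J^{10})\big)\le\ln|\det A_{I,I}|.$$

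**Proof.** Suppose first that all principal minors of $A$ have modulus $\le1$. We show by induction on $k$ that, for distinct indices,
$$|A_{i_1i_2}A_{i_2i_3}\cdots A_{i_ki_1}|\le(2k^3)^k.\tag{3.1}$$
This is clear for $k=1$. Suppose that a cycle of length $k$ has weight $a^k$ with $a>2k^3$. After a diagonal conjugation, each of its entries has modulus $a$.

In a row of the corresponding $k\times k$ submatrix, the other entries close up cycles of lengths $l=1,\dots,k-1$ with arcs of the given cycle, one for each $l$. By induction, their moduli have sum at most
$$a\sum_{l<k}(l/k)^{3l}\le a\sum_{l<k}8^{-\min(l,k-l)}\le 2a/7.$$
By Gershgorin's theorem, applied after permuting the columns, the minor has modulus at least $(5a/7)^k>1$. This contradiction proves (3.1).

We now use the classical scaling by paths (see [ES]). Let $e^{\psi_j}$ be the largest weight, for the matrix $A/(2J^3)$, of a path ending at $j$, including the empty path. It is finite by (3.1), and $|(A_\psi)_{ij}|\le2J^3$. So the minors of $A_\psi$ of size $k$ have modulus at most $(2J^4)^k$.

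For general $A$, choose $I$ maximizing $|\det A_{I,I}|$ and perform Tucker's principal pivot (see [Ts]). That is, in the $2J\times J$ matrix $\binom{1}{A}$, exchange the $i$-th rows of the two blocks for each $i\in I$. Then multiply on the right by the inverse of the upper block, obtaining $\binom1{A'}$. Comparison of maximal minors gives
$$\det A_{S,T}=\pm\det A_{I,I}\,\det A'_{S',T'},$$
where $S'=(S\setminus I)\cup(I\setminus T)$ and $T'=(T\setminus I)\cup(I\setminus S)$.

Thus the principal minors of $A'$ have modulus $\le1$. Choose $\psi$ for $A'$ as above. Since $1_{S'}-1_{T'}=1_S-1_T$, the same identity relates $A_\psi$ and $A'_\psi$. As $|S'|\le|S|+|I|$,
$$\|\Lambda^kA_\psi\|\le J^k(2J^4)^{k+|I|}|\det A_{I,I}|\le(2J^5)^{k+|I|}|\det A_{I,I}|\quad\text{for all }k.$$
Apply this result to $A/(2J^5)$. □

Fix an even $f\in C_0^\infty(]-1,1[)$, equal to $1$ on $[-\frac12,\frac12]$ and nonincreasing on $\mathbb R_+$. The next lemma is a form of the usual functional calculus; compare [DS, Ch. 8] and [HS].

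**Lemma 3.2.** *Let $S\in1+\Psi^{-1}$ have principal symbol $S_0$, and let $0<\gamma<1/2$. For $h^\gamma\le t\le1/2$, in local coordinates,*
$$\operatorname{tr}f(|S|/t)(x,x)\sim(2\pi h)^{-d}\sum_jh^j\int c_j(x,\xi,t)\,d\xi .$$
*Taking enough terms makes the error uniformly smaller than any given power of $h$. The $c_j$ are independent of $h$, with $c_0=\operatorname{tr}f(|S_0|/t)$ and $|c_j|\le C_jt^{-2j}$. They vanish where the smallest singular value of $S_0$ exceeds $t$.*

**Proof.** Let $H=\begin{pmatrix}0&S\\S^*&0\end{pmatrix}$, so that $f(H/t)=\operatorname{diag}(f(|S^*|/t),f(|S|/t))$. Apply the Helffer–Sjöstrand formula with an extension of $f(\cdot/t)$ supported in $|\zeta|<t$, whose $\bar\partial$ derivative is $O(t^{-1}|\operatorname{Im}\zeta/t|^M)$ for every $M$.

In the parametrix of $\zeta-H$, the coefficient of $h^j$ is a sum of products containing at most $2j+1$ factors $(\zeta-H_0)^{-1}$. Integration in $\zeta$ gives $c_j$ and its bound. The integral vanishes where this coefficient is holomorphic in $|\zeta|<t$.

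After $k$ terms, the error of the parametrix has order $-k$ and seminorms $O(h^k|\operatorname{Im}\zeta|^{-2k-C})$, with the exponent $C$ independent of $k$. The resolvent is $O(|\operatorname{Im}\zeta|^{-C})$ on each fixed semiclassical Sobolev space. So the error in the kernel is $O(h^{-d}t^{-C}(h/t^2)^k)$. □

From here to the end of Section 5 we assume the hypotheses of Theorem 2.3. Choose $z_0\notin\Sigma$ with $|z_0|=10$, and put
$$R=(h^mP-z_0)^{-1}\in\Psi^{-m},\qquad \varrho=h^{4d+5},\qquad\eta=(\varrho/h)^{1/2}=h^{2d+2}.$$
Partition $X$ into the Voronoi *cells* of a maximal $\varrho$-separated set. A *step function* is a real function that is constant on each cell.

Also cover $X$ by the open balls $B_l$ of radius $2h$ centred at the points $x_l$ of a maximal $h$-separated set. Define
$$\operatorname{Var}\psi=\sum_l\operatorname{osc}_{B_l}\psi .$$

**Lemma 3.3.** *After subtraction of a constant, a step function satisfies $\|\psi\|_\infty\le\operatorname{Var}\psi$ and $\|\psi\|_{L^1}\le Ch^{d-1}\operatorname{Var}\psi$.*

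**Proof.** Connectedness gives $\operatorname{osc}_X\psi\le\operatorname{Var}\psi$. Let $\tilde\psi=\sum\psi(x_l)\chi_l$, where $(\chi_l)$ is a partition of unity subordinate to $(B_l)$ with gradients $O(1/h)$. Then $\|\psi-\tilde\psi\|_{L^1}\le Ch^d\operatorname{Var}\psi$ and $\|\nabla\tilde\psi\|_{L^1}\le Ch^{d-1}\operatorname{Var}\psi$. Subtract the mean of $\tilde\psi$ and apply Poincaré's inequality. □

**Lemma 3.4.** *There is $\epsilon_0>0$ with the following property. If $\|\tilde R-R\|_\star\le\epsilon_0$ and $\psi$ is a step function, then for some $k\le Ch^{-d}$,*
$$\ln\|\Lambda^k\tilde R_\psi\|\ge c\operatorname{Var}\psi-Ch^{-d}\ell.$$

**Proof.** In coordinates, $R(x,y)=h^{-d}F_x((x-y)/h)+O(h)$ in $L^1(dy)$, where $F_x$ is the inverse Fourier transform of $(p(x,\cdot)-z_0)^{-1}$. The function $F_x\in L^1$ depends continuously on $x$. As a fundamental solution of an elliptic system with constant coefficients, it is analytic off the origin.

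It follows that $F_x\ne0$ almost everywhere. For $d=1$ this uses the relation $F_x(-v)=F_x(v)$ or $F_x(-v)=F_x(v)^T$. By compactness,
$$\int_Y|R(x,y)|\,dy\ge c\quad\text{if }x\in B_l,\ Y\subset B_l,\ |Y|\ge|B_l|/2.\tag{3.2}$$
The same holds for $R^*$.

Let $M_l$ be a median of $\psi$ on $B_l$. At least one of $\max_{B_l}\psi-M_l$ and $M_l-\min_{B_l}\psi$ is $\ge\frac12\operatorname{osc}_{B_l}\psi$. Given a large constant $K$, we can select $k$ balls, mutually $Kh$ apart and all satisfying the same alternative, whose oscillations have sum at least $c_K\operatorname{Var}\psi$. We treat the first alternative. The second follows on passing to adjoints and $-\psi$.

For each selected ball, let $u_l$ be the $L^1$-normalized indicator of a cell where $\max_{B_l}\psi$ is attained, multiplied by a coordinate vector. By (2.2), averaging $R(x,\cdot)$ over a cell changes it by $O(\eta)$ in $L^1$. So by (3.2) we can choose the coordinate vector, and a function $v_l$ supported in $B_l\cap\{\psi\le M_l\}$ with $|v_l|\le1$, such that $|\langle Rv_l,u_l\rangle|\ge c_0$.

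The $v_l$ have disjoint supports. For large $K$, (2.2) therefore gives
$$\sum_{l'\ne l}|\langle Rv_{l'},u_l\rangle|\le c_0/4,\qquad \sum_{l'}|\langle(\tilde R-R)v_{l'},u_l\rangle|\le\epsilon_0 .$$
With $\epsilon_0=c_0/4$, Gershgorin's theorem yields
$$(c_0/2)^k\le|\det(\langle\tilde Rv_{l'},u_l\rangle)|\le\|\Lambda^k\tilde R_\psi\|\prod_l\|e^\psi v_l\|\,\|e^{-\psi}u_l\|.$$
Each factor of the product is at most $C\varrho^{-d/2}\exp(-\frac12\operatorname{osc}_{B_l}\psi)$. □

## 4. The determinant of the unperturbed operator

Put $m_0=3d+4$, $w=z-z_0$ and $E(u)=(1-u)\exp\sum_{j=1}^{2m_0}u^j/j$. For $Q\in\mathcal Q$, define the regularized determinant
$$D(z,Q)=\det E(K),\qquad K=(w-h^mQ)R.$$
In the Schatten class of exponent $2m_0+1$, the norm of $R$ is $O(h^{-d/(2m_0+1)})$, and that of $h^mQR$ is $O(h|Q|)$ times this bound. Also $1-K=(h^m(P+Q)-z)R$.

The standard properties of these determinants [GK] give the following facts. The function $D$ is entire, and $\ln|D|\le Ch^{-d}$ for $|z|\le20$, $|Q|\le1/h$. If $D(\cdot,Q)\not\equiv0$, the spectrum of $h^m(P+Q)$ is discrete and consists of the zeros of $D(\cdot,Q)$, with multiplicities.

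The function
$$\phi(z)=\int\ln|E(w/(\zeta-z_0))|\,d\mu(\zeta)$$
satisfies $\Delta\phi=2\pi\mu$.

Fix $\beta\in\,]0,1]$. If $P$ is symmetric, take any $\gamma\in\,]0,1/2[$. Otherwise take $\gamma=\nu/(4\nu+\beta)$. For $z\in Z=\{1/2\le|z|\le3\}$, put
$$\delta=h^\gamma,\qquad r=\delta^{1/\nu},\qquad \mathcal N(z)=h^{-d}\Big(r^2+\int_{|\zeta|\le4}\frac{r^2\,d\mu(\zeta)}{r^2+|z-\zeta|^2}\Big),$$
$$\Upsilon(z)=\big(\mathcal N(z)+h^{-d}r^{1+\beta}\big)\ell^3.$$
By homogeneity, $\mu\{|\zeta-z|\le t\}\le Ct$ for bounded $t$. Hence $\phi$ is bounded on $Z$, and
$$h^{1-d}\le h^{-d}\delta^2\le\mathcal N\le Ch^{-d}r,\qquad \Upsilon\le h^{-d}.$$

Let $T=1-wR$ and $\mathcal E=E(wR)$. These operators differ by a factor that is uniformly bounded together with its inverse. Let $\mathcal V_t$ be the set where the principal symbol of either has a singular value $\le t$. For $t$ below a small constant, $p$ has an eigenvalue within $Ct^{1/\nu}$ of $z$ at each point of $\mathcal V_t$. Hence, for a small fixed $t_0$,
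$$\operatorname{vol}(\mathcal V_t\cap T_x^*X)\le Ct^{1/\nu}\quad(t\le 2t_0),\qquad h^{-d}\operatorname{vol}\mathcal V_t\le C(t/\delta)^2\mathcal N\quad(\delta\le t\le 2t_0).\tag{4.1}$$
The first bound follows from homogeneity along each ray of the fibre. Lemma 3.2 now gives
$$\#\big(\sigma(|S|)\cap[0,t]\big)\le C(t/\delta)^2\mathcal N,\qquad S\in\{T,\mathcal E\},\quad\delta\le t\le t_0.\tag{4.2}$$
When $T$ is invertible, we put $\mathcal L_0=\mathcal L(\delta T^{-1})$.

**Proposition 4.1.** *If $T$ is invertible, then $\mathcal L(\delta\mathcal E^{-1})=\mathcal L_0+O(\mathcal N)$ and*
$$\ln|D(z,0)|+\mathcal L_0=h^{-d}\phi(z)+O(\mathcal N\ell).$$

**Proof.** The singular values of $T^{-1}$ and $\mathcal E^{-1}$ are comparable, so (4.2) gives the first assertion.

Let $l_t(u)=\ln|u|+\int_0^tf(u/v)\,dv/v$. This function is smooth and even. It equals $\ln|u|$ for $|u|\ge t$, and $\ln t+O(1)$ for $|u|\le t$. Thus
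$$\ln|D(z,0)|+\mathcal L_0=\operatorname{tr}l_{t_0}(|\mathcal E|)-\int_\delta^{t_0}\operatorname{tr}f(|\mathcal E|/t)\,\frac{dt}t+O(\mathcal N).$$
Replace each trace by its leading term. For the first trace, the error is $O(h^{1-d})$, since $l_{t_0}(|\mathcal E|)\in\Psi^{-2m_0-1}$. For each $t$ in the integral, Lemma 3.2 and (4.1) bound the error by $Cht^{-2}(t/\delta)^2\mathcal N\le C\mathcal N$.

The leading terms add up to $(2\pi h)^{-d}\iint\operatorname{tr}l_\delta(|\mathcal E_0|)$, where $\mathcal E_0$ is the principal symbol of $\mathcal E$. This differs from $h^{-d}\phi$ by at most $Ch^{-d}\int_0^\delta\operatorname{vol}\mathcal V_t\,dt/t$. Splitting the integral at $t=h^\nu$ and using (4.1), we bound it by $C\mathcal N\ell$. □

Call $z\in Z$ *good* if $T$ is invertible and $\mathcal L_0\le h^{-d}\ell^2$. Since $D(z_0,0)=1$, Proposition 4.1 and (2.4) show that the other points of $Z$ form a set of area $O(h^\infty)$.

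The next proposition replaces the symmetry. It compares the spatial densities of the right and left singular vectors.

**Proposition 4.2.** *The function $\mathfrak g(x)=\operatorname{tr}\big[f(|T|/\delta)-f(|T^*|/\delta)\big](x,x)$ satisfies*
$$\|\mathfrak g\|_\infty\le Ch^{1-d}r^{1+\beta}.$$

**Proof.** If $P$ is symmetric, the two operators have complex conjugate kernels, and $\mathfrak g=0$.

Otherwise $m$ is even. By Lemma 3.2 and (4.1),
$$\mathfrak g\sim h^{-d}\sum h^j\mathfrak g_j(x,\delta),\qquad |\mathfrak g_j|\le C_j\delta^{-2j}r.$$
Since $h\delta^{-4}=r^\beta$, it suffices to show that $\mathfrak g_0=\mathfrak g_1=0$. These coefficients do not depend on $h$, so we may fix $\delta$ and let $h\to0$.

Write $f(u/\delta)=1-u^2f_1(u^2)$ and $S=f_1(T^*T)T^*\in\Psi^0$. Then
$$f(|T|/\delta)-f(|T^*|/\delta)=[T,S],$$
and this operator has compact microsupport. Let $\varphi\in C^\infty(X)$, and let $A=\varphi\,\chi(-h^2\Delta_X)$, where $\chi\in C_0^\infty$ equals $1$ on a large interval. Since $A$ is scalar,
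$$\int\varphi\mathfrak g=\operatorname{tr}([A,T]S)+O(h^\infty)=\frac{h}{i(2\pi h)^d}\iint\operatorname{tr}(\{A_0,T_0\}S_0)\,dx\,d\xi+O(h^{2-d}).$$
The principal symbols $A_0,T_0,S_0$ are even in $\xi$. The integrand is therefore odd, and the integral vanishes. As $\varphi$ is arbitrary, $\mathfrak g_0=\mathfrak g_1=0$. □

## 5. The determinant of the perturbed operator

In this section $z$ is good.

**Proposition 5.1.** *If $|Q|\le\delta^2/h$, then $\ln|D(z,Q)|\le h^{-d}\phi(z)+C\Upsilon(z)$.*

**Proof.** Put $F=E(K)-\mathcal E$. The power series of $E-1$ begins in degree $2m_0+1$. Hölder's inequality therefore gives $\|F\|\le C\delta^2$ and $\|F\|_{\rm tr}\le C\delta^2h^{-d}\le C\mathcal N$.

In the polar decomposition of $\mathcal E$, replace $|\mathcal E|$ by $\max(|\mathcal E|,\delta)$, and call the result $\mathcal E_\delta$. By (4.2), $\|\mathcal E_\delta^{-1}\mathcal E-1\|_{\rm tr}\le C\mathcal N$. Also by (4.2), the singular values of $\mathcal E_\delta^{-1}$ exceeding $1/t_0$ have sum at most $C\mathcal N\delta^{-2}$. Hence $\|\mathcal E_\delta^{-1}F\|_{\rm tr}\le C\mathcal N$. Consequently
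$$\ln|D(z,Q)|\le\ln|\det\mathcal E_\delta|+C\mathcal N=\ln|D(z,0)|+\mathcal L(\delta\mathcal E^{-1})+C\mathcal N,$$
and Proposition 4.1 applies. □

**Proposition 5.2.** *There is a smooth potential $Q_*$ with $\|Q_*\|_{\mathcal H}\le1$ and*
$$\ln|D(z,Q_*)|\ge h^{-d}\phi(z)-C\Upsilon(z).$$

The proof occupies the rest of the section. We decompose the resolvent $G=(h^mP-z)^{-1}=RT^{-1}$ as
$$G=B+LT^{-1}M,\qquad B=\sum_{j=1}^{2m_0}w^{j-1}R^j,\quad L=(wR)^{m_0},\quad M=LR.\tag{5.1}$$
In each cell $\mathsf c$ choose $n^2$ points $y_\iota$, indexed by $\iota=(\mathsf c,a,b)$ with $1\le a,b\le n$. Choose them so that the balls of radius $c\varrho$ about all these points are mutually $c\varrho$ apart. There are $J=O(\varrho^{-d})$ points.

For $\iota=(\mathsf c,a,b)$ and $\iota'=(\mathsf c',a',b')$, define a $J\times J$ matrix by
$$\mathsf G_{\iota\iota'}=G_{ab'}(y_\iota,y_{\iota'})\quad(\iota\ne\iota'),\qquad \mathsf G_{\iota\iota}=(G-B)_{ab}(y_\iota,y_\iota).\tag{5.2}$$
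We shall find a large principal minor of $\mathsf G$ and turn it into a Taylor coefficient of $D$.

A *selection* assigns an index $\iota(\mathsf c,a)$ of the form $(\mathsf c,a,*)$ to each $(\mathsf c,a)$, and an index $\iota'(\mathsf c,b)$ of the form $(\mathsf c,*,b)$ to each $(\mathsf c,b)$. It defines a finite rank operator $\mathcal G$ on $L^2$ with kernel
$$\mathcal G_{ab}(x,y)=\mathsf G_{\iota(\mathsf c,a),\,\iota'(\mathsf c',b)},\qquad x\in\mathsf c,\ y\in\mathsf c'.$$
All estimates below are uniform in the selection.

**Lemma 5.3.** *The operator $U=1+w\mathcal G$ is invertible, and $T'=U^{-1}$ satisfies $\|T'-T\|_\star\le C\eta$. Moreover, for each fixed $K_0\ge1$,*
$$s_j(T^{-1})\le C+Cs_j(U),\qquad \mathcal L(K_0\mathcal G)\le C(K_0)h^{-d}\ell^2.$$

**Proof.** We have $\mathcal G=B'+L'T^{-1}M'$. Here $L'$ and $M'$ are obtained by sampling the first variable of $L$ and the second variable of $M$. The operator $B'$ is obtained by sampling both variables of $B$, with the value zero when the two points coincide.

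Each of $B'-B$, $L'-L$, $M'-M$ is $O(\eta)$ in the norm $\|\cdot\|_\star$. For $L$ and $M$, this follows from the bound $Ch^{-d-1}(1+u)^{-d-1}$ on the gradients of their kernels. For $B$, use (2.2) with $j=0$ where $\operatorname{dist}(x,y)\le10\varrho$, and with $j=1$ elsewhere. Both regions contribute $O((\varrho/h)^{1/2})$.

The operators $B,L,M,T$ commute, and $(1+wB)T+wLM=1$. Therefore
$$\begin{pmatrix}1+wB&-L\\wM&T\end{pmatrix}^{-1}=\begin{pmatrix}T&L\\-wM&1+wB\end{pmatrix}.$$
Replacing $B,L,M$ on the left by $B',L',M'$ changes the inverse by $O(\eta)$. Call the new inverse $(F_{ij})$. The Schur complement formulas give
$$F_{11}=U^{-1},\qquad T^{-1}=F_{22}-F_{21}UF_{12}.$$
This proves everything except the last bound.

For that bound, $s_j(\mathcal G)\le C+Cs_j(T^{-1})$ for all $j$. Also $s_j(R)\le C(jh^d)^{-m/d}$. So for $j\ge C(K_0)h^{-d}$ we have $s_j(T^{-1})\le2$, and
$$s_{3j}(\mathcal G)\le s_j(B')+2s_j(L')\|M'\|\le1/K_0.$$
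Hence $\mathcal L(K_0\mathcal G)\le\mathcal L_0+C(K_0)h^{-d}\ell$. □

The next lemma is the central step: no conjugation can appreciably reduce the product of the large singular values.

**Lemma 5.4.** *Let $h^{C_0}\le\tau\le h$, with $C_0$ fixed. For every step function $\psi$,*
$$\mathcal L(\tau\mathcal G_\psi)\ge\mathcal L_0-C\Upsilon.$$

**Proof.** We may assume $\mathcal L(\tau\mathcal G_\psi)\le\mathcal L_0$. Put $N_1=h^{-d}\ell^2$.

*Step 1: a bound on $\psi$.* Let $\theta=1/\ln(1/\tau)$ and $H=\mathcal G_{\theta\psi}$. By (2.3),
$$\mathcal L(\tau^\theta K_0^{1-\theta}H)\le\theta\mathcal L(\tau\mathcal G_\psi)+(1-\theta)\mathcal L(K_0\mathcal G).$$
Since $\tau^\theta=1/e$, a large fixed $K_0$ gives $\mathcal L(200H)\le CN_1$. Truncating the singular value decomposition, write $H=H_1+H_2$ with $\operatorname{rank}H_1\le CN_1$ and $\|H_2\|\le1/60$. For $|v|<30$,
$$1+vH=(1+vH_2)(1+F(v)),\qquad F(v)=v(1+vH_2)^{-1}H_1.$$

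We have $\ln|\det(1+F(v))|\le\mathcal L(1+F(v))\le CN_1$, and the determinant equals $1$ at $v=0$. Recall that $7\le|w|\le13$. By (2.4), for any fixed $\epsilon_1>0$ there is $v$ with $|v-w|<\epsilon_1$ and $\ln|\det(1+F(v))|\ge-CN_1$. For this $v$,
$$\mathcal L\big((1+F)^{-1}\big)=\mathcal L(1+F)-\ln|\det(1+F)|\le CN_1.$$
Put $\tilde R=\mathcal G(1+v\mathcal G)^{-1}$. Then $\tilde R_{\theta\psi}=H(1+vH)^{-1}$, so
$$\ln\|\Lambda^k\tilde R_{\theta\psi}\|\le C(N_1+k)\quad\text{for all }k.$$

On the other hand, $\tilde R=R'(1+(v-w)R')^{-1}$, where $R'=(1-T')/w$ satisfies $\|R'-R\|_\star\le C\eta$. If $\epsilon_1$ is small, Lemma 3.4 applies and gives $\operatorname{Var}(\theta\psi)\le CN_1$. Subtracting a constant from $\psi$ does not change $\mathcal G_\psi$. By Lemma 3.3, we may therefore assume
$$\|\psi\|_\infty\le Ch^{-d}\ell^3,\qquad\|\psi\|_{L^1}\le Ch^{-1}\ell^3.\tag{5.3}$$

*Step 2: a tangent line.* Let $\delta/2\le t\le\delta$. Let $\Pi_t^+$ and $\Pi_t^-$ be the spectral projections of $|T'|$ and $|T'^*|$ on $[0,t]$. They have the same rank $k$, and $k\le C\mathcal N$ by (4.2) and Lemma 5.3. Let $e^\pm$ be unit vectors spanning the top exterior powers of their ranges.

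The convex function $u\mapsto\ln\|\Lambda^kU_{u\psi}\|$ dominates $\ln|\langle\Lambda^kU_{u\psi}e^-,e^+\rangle|$, with equality at $u=0$. The latter function has derivative $\operatorname{tr}\psi(\Pi_t^+-\Pi_t^-)$ at $0$. Hence
$$\ln\|\Lambda^kU_\psi\|\ge\ln\|\Lambda^kU\|+\operatorname{tr}\psi(\Pi_t^+-\Pi_t^-).$$
Since $s_j(U_\psi)\le1+13s_j(\mathcal G_\psi)$, the left side is at most $\mathcal L(\tau\mathcal G_\psi)+C\mathcal N\ell$. By Lemma 5.3 and (4.2), we also have $\ln\|\Lambda^kU\|\ge\mathcal L(tU)\ge\mathcal L_0-C\mathcal N$.

Averaging against the probability measure $-\partial_t[f(t/\delta)]\,dt$ gives
$$\mathcal L(\tau\mathcal G_\psi)\ge\mathcal L_0-C\mathcal N\ell+\operatorname{tr}\psi\big[f(|T'|/\delta)-f(|T'^*|/\delta)\big].$$
Replace $T'$ by $T$ in the bracket. The change has rank $O(h^{-d})$. Its norm is $O(\eta/\delta)$, by Fourier inversion applied to the selfadjoint matrices used in Lemma 3.2. By (5.3), the trace changes by $O(1)$.

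It remains to use Proposition 4.2 and (5.3):
$$\Big|\int\psi\,\mathfrak g\Big|\le Ch^{-d}r^{1+\beta}\ell^3\le C\Upsilon.\qquad\square$$

**Proof of Proposition 5.2.**

*Step 1: derivatives of minors.* Let $I$ be a set of $k$ indices. Regard $\det\mathsf G_{I,I}$ as a function $\Theta$ of the points $(y_\iota)_{\iota\in I}$, each moving in its ball of radius $c\varrho$. We claim that
$$|\partial^{\mathbf a}\Theta|\le h^{-C_1k}e^{\mathcal L_0}\tag{5.4}$$
whenever $\partial^{\mathbf a}$ has order at most $2d+2$ in each point.

Each point occurs in one row and one column. The derivative is thus a sum of at most $C^k$ determinants with differentiated rows and columns. By (5.1), (2.2) and Sobolev's inequality, each of these matrices has the form $B''+L''T^{-1}M''$, where $B'',L'',M''$ have norms at most $h^{-C}$. Its singular values are at most $h^{-C}(1+s_j(T^{-1}))$. This proves (5.4).

*Step 2: a large principal minor.* Put $\tau_0=h^{C_1+1}$ and $\tau=\tau_0/(4J^{10})$. Lemma 3.1, applied to $\tau_0\mathsf G$, gives numbers $\psi_\iota$ and a set $I$ of some size $k$ such that
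$$\ln\big(\tau_0^k|\det\mathsf G_{I,I}|\big)\ge\mathcal L(\tau\mathsf G_\psi).$$
Define a step function by $\tilde\psi|_{\mathsf c}=\min_a\max_b\psi_{(\mathsf c,a,b)}$. There is a selection with
$$\psi_{\iota'(\mathsf c,b)}\le\tilde\psi|_{\mathsf c}\le\psi_{\iota(\mathsf c,a)}\quad\text{for all }\mathsf c,a,b.$$
Indeed, take the maximizing $b$ for each $\iota(\mathsf c,a)$, and the minimizing $a$ for every $\iota'(\mathsf c,b)$.

In the basis of normalized indicators of cells, $\mathcal G_{\tilde\psi}$ is then a submatrix of $\mathsf G_\psi$ multiplied on both sides by diagonal contractions. So Lemma 5.4 and (5.4) give
$$e^{\mathcal L_0-C\Upsilon}\le\tau_0^k|\det\mathsf G_{I,I}|\le h^ke^{\mathcal L_0}.\tag{5.5}$$
In particular $k\ell\le C\Upsilon$. If $k=0$, then $Q_*=0$ works by Proposition 4.1. Assume $k\ge1$.

*Step 3: from points to smooth functions.* Near each $y_\iota$, $\iota\in I$, take rescaled coordinates $u_\iota\in\,]-\pi,\pi[^d$ on a cube of side comparable to $\varrho$, centred at $y_\iota$ and contained in its ball. Fix $\chi\in C_0^\infty(]-\pi,\pi[^d)$ with $\chi(0)=1$.

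Let $\hat\Theta(\mathbf n)$, for $\mathbf n=(\mathbf n_\iota)\in\mathbb Z^{dk}$, be the Fourier coefficients of $\Theta\prod\chi(u_\iota)$. Put $W(\mathbf n)=\prod\langle\mathbf n_\iota\rangle^{d+1}$. By (5.4), (5.5) and the bound on $k$,
$$|\hat\Theta|\le e^{\mathcal L_0+C\Upsilon}W^{-2},\qquad\sum|\hat\Theta|\ge e^{\mathcal L_0-C\Upsilon},\qquad\sum W^{-1}\le C^k.$$
The last two bounds give an $\mathbf n$ with $|\hat\Theta(\mathbf n)|\ge e^{\mathcal L_0-C\Upsilon}/W(\mathbf n)$. The first then forces $W(\mathbf n)\le e^{C\Upsilon}$.

Define smooth functions $\varphi_\iota$ by
$$\varphi_\iota(y)\,dy=h^{C_2}\langle\mathbf n_\iota\rangle^{-s}\chi(u_\iota)e^{-i\mathbf n_\iota\cdot u_\iota}\,du_\iota.$$
By choosing $C_2$ large, we can make $\sum\|\varphi_\iota\|_{C^s}$ smaller than any prescribed power of $h$. We still have
$$\Big|\int\Theta\prod_{\iota\in I}\varphi_\iota(y_\iota)\,dy_\iota\Big|\ge e^{\mathcal L_0-C\Upsilon}.\tag{5.6}$$

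*Step 4: a Taylor coefficient of $D$.* For $\iota=(\mathsf c,a,b)$, let $V_\iota=\varphi_\iota e_be_a^T$, where $(e_a)$ is the standard basis. Put $D(v)=D(z,h^{-m}\sum v_\iota V_\iota)$ for $v\in\mathbb C^I$. Near $v=0$,
$$\partial_{v_\iota}\ln D=\operatorname{tr}\Big[V_\iota R\Big((1-K)^{-1}-\sum_{j<2m_0}K^j\Big)\Big],\qquad K=\Big(w-\sum v_\iota V_\iota\Big)R.$$
At $v=0$ this equals $\operatorname{tr}V_\iota(G-B)$. For a set $S\subset I$ of $l\ge2$ indices, further differentiation gives
$$\partial_{v_S}\ln D(0)=(-1)^{l-1}\sum_{\text{cyclic orders of }S}\operatorname{tr}(V_{\iota_1}G\cdots V_{\iota_l}G)-c_S.$$
Here $c_S=0$ if $l>2m_0$. Otherwise $c_S$ is a linear combination, with bounded coefficients, of the traces $\operatorname{tr}(V_{\iota_1}R^{j_1}\cdots V_{\iota_l}R^{j_l})$ with $j_i\ge1$ and $\sum j_i\le2m_0$.

The supports of the $V_\iota$ are disjoint, so all these traces exist and are integrals of products of kernels. By (2.2), $|c_S|\le\prod_{\iota\in S}(h^{-C}\|V_\iota\|_\infty)$, with $C$ independent of $C_2$. Fix $C_2$ so large that $\sum|c_S|\le1$, and that $\|h^{-m}\sum v_\iota V_\iota\|_{\mathcal H}\le1$ on the closed unit polydisc.

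Consider the entire function
$$\frac{D(v)}{D(0)}\exp\Big(\sum_{|S|\ge2}c_S\prod_{\iota\in S}v_\iota\Big).$$
Its coefficient of $\prod_{\iota\in I}v_\iota$ is a sum, over the partitions of $I$, of products of mixed derivatives of its logarithm. By (5.2), this sum is the cycle expansion of the determinant in the integral (5.6).

Cauchy's inequality gives a $v$ in the closed unit polydisc with $|D(v)|\ge|D(0)|e^{\mathcal L_0-C\Upsilon}$. Proposition 4.1 completes the proof. □

## 6. The probability of a small determinant

**Lemma 6.1.** *Let $F$ be holomorphic in $|t|<\rho$, with $\rho$ large. Assume $|F|\le1$, and $|F(t_*)|\ge e^{-M}$ for some $|t_*|\le1$. Let $\zeta$ be a standard complex Gaussian variable, or uniform on the unit circle. For every $A>0$, with probability at least $1-C_A\rho^{-A}$, we have $|\zeta|<\rho$ and $|F(\zeta)|\ge e^{-C_AM}$.*

**Proof.** Let $a_1,\dots,a_k$ be the zeros in $|t|<\sqrt\rho$. Write $-\ln|F|=u+\sum G_\rho(\cdot,a_j)$, where $G_\rho\ge0$ is the Green function of the disc of radius $\rho$. The function $u$ is nonnegative and harmonic in $|t|<\sqrt\rho$.

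Evaluation at $t_*$ gives $k\le CM/\ln\rho$. Harnack's inequality gives $u\le CM$ for $|t|\le\sqrt\rho/2$. Moreover $G_\rho(t,a)\le\ln(2\rho/|t-a|)$. If $k\geq1$, then
$$\mathbb E\prod_j|\zeta-a_j|^{-1/(2k)}\le\sup_a\mathbb E|\zeta-a|^{-1/2}\le C.$$
So $\sum\ln(1/|\zeta-a_j|)\le2Ak\ln\rho$ outside an event of probability $C\rho^{-A}$. Finally, $\mathbb P(|\zeta|>\sqrt\rho/2)=O(\rho^{-\infty})$. □

The following statement will serve for both theorems.

**Proposition 6.2.** *Let $D(z,Q)$ be entire and depend on $h$. Let $Z\subset\{|z|\le3\}$ be a fixed compact set of positive area, let $\phi$ be bounded on $Z$, and let $0\le\Upsilon\le h^{-d}$ be measurable. Fix $a>0$. Assume $\ln|D|\le Ch^{-d}$ for $|z|\le4$, $|Q|\le h^{-a}$. Assume also that, for $z\in Z$ outside a set of area $O(h^\infty)$:*

1. *$\ln|D(z,Q)|\le h^{-d}\phi(z)+C\Upsilon(z)$ for all $|Q|\le h^{-a}$;*
2. *$\ln|D(z,Q_*)|\ge h^{-d}\phi(z)-C\Upsilon(z)$ for some $Q_*$ with $\|Q_*\|_{\mathcal H}\le1$.*

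*Then, with probability at least $1-Ch$, we have $D(\cdot,Q_\omega)\not\equiv0$ and, for all Borel sets $Y\subset Z$,*
$$\int_Y\big|\ln|D(z,Q_\omega)|-h^{-d}\phi(z)\big|\le C\int_Y\Upsilon+Ch.\tag{6.1}$$

**Proof.** Fix a nonexceptional $z$. Write $Q_*=t_*\hat Q$, with $0\le t_*\le1$, $\hat Q=\sum c_jQ_j$ and $\|c\|=1$. Then $Q_\omega=\zeta\hat Q+Q^\perp$, where $\zeta=\sum\bar c_j\zeta_j$ is a standard Gaussian variable independent of $Q^\perp$. The law of $Q^\perp$ is invariant under multiplication by $e^{i\theta}$.

Let $\rho=h^{-a/3}$. With probability $1-O(h^\infty)$ we have $|Q^\perp|\le\rho$. Normalize $D$ by the upper bound in condition 1. Apply Lemma 6.1 to $t\mapsto D(z,Q_*+tQ^\perp)$, with base point $0$ and $t$ uniform on the circle. By rotation invariance, the lower bound in condition 2 holds at $Q_*+Q^\perp$, with a larger constant, outside an event of probability $O(h^{2d+3})$.

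Now condition on $Q^\perp$, and apply the lemma to $t\mapsto D(z,t\hat Q+Q^\perp)$ with base point $t_*$. We obtain
$$\big|\ln|D(z,Q_\omega)|-h^{-d}\phi(z)\big|\le C\Upsilon(z)$$
with probability $1-O(h^{2d+3})$.

By Fubini's theorem and Markov's inequality, with probability $1-O(h)$ this bound fails only on a set of area at most $h^{2d+2}$, and $|Q_\omega|\le h^{-a}$. Then (2.4) gives $\|\ln|D(\cdot,Q_\omega)|\|_{L^2(Z)}\le Ch^{-d}$. By Cauchy–Schwarz, the exceptional set contributes $O(h)$ to (6.1). □

## 7. Semiclassical reduction and proof of Theorem 2.3

Propositions 5.1 and 5.2 verify the hypotheses of Proposition 6.2, with $a=1-2\gamma$. Put $h_j=2^{-j/m}$. By the Borel–Cantelli lemma, almost surely (6.1) holds at $h=h_j$ for all $j\ge j_0(\omega)$. In particular the spectrum is discrete.

For such an $h$, let
$$\Gamma'=2^{-j}\lambda\Gamma\cap\{1\le|z|<2\},\qquad Y_t=\{z:\operatorname{dist}(z,\partial\Gamma')\le t\}.$$
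Choose smooth functions $0\le\chi_-\le1_{\Gamma'}\le\chi_+\le1$, equal to $1_{\Gamma'}$ outside $Y_r$, with $|\Delta\chi_\pm|\le Cr^{-2}$. The counting measure of the zeros of $D$ is $(2\pi)^{-1}\Delta\ln|D|$. Testing against $\chi_\pm$ and using (6.1) gives
$$|N(P+Q_\omega,2^j\Gamma')-\mu(2^j\Gamma')|\le h^{-d}\mu(Y_r)+Cr^{-2}\Big(\int_{Y_r}\Upsilon+h\Big).\tag{7.1}$$

Assume that $\theta_1,\theta_2$ are $\beta$-regular. The set $\partial\Gamma'$ lies in two radial segments and three uniformly Lipschitz polar graphs. By homogeneity of $\mu$, the $t$-neighbourhood of such a graph has measure $O(t)$. Hence, uniformly in $j$ and $\lambda$, for $r\le t\le10$,
$$\mu(Y_t)\le Ct^\beta,\qquad\operatorname{area}\big(Y_r\cap\{|z-\zeta|\le t\}\big)\le Crt.$$
Summation over dyadic distances gives
$$\int_{|\zeta|\le4}\int_{Y_r}\frac{d\operatorname{Re}z\,d\operatorname{Im}z}{r^2+|z-\zeta|^2}\,d\mu(\zeta)\le C\int_{|\zeta|\le4}\frac{r\,d\mu(\zeta)}{r+\operatorname{dist}(\zeta,\partial\Gamma')}\le Cr^\beta\ell.$$
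So the right side of (7.1) is at most $Ch^{-d}r^\beta\ell^4=Ch^{-d+\gamma\beta/\nu}\ell^4$.

Sum over $j_0(\omega)\le j\le\log_2(C\lambda)$. The disc $|z|<2^{j_0(\omega)}$ contributes a finite constant. The exponent $\gamma\beta/\nu$ equals $\beta/(4\nu+\beta)$ in the nonsymmetric case, and is arbitrarily close to $\beta/(2\nu)$ in the symmetric case. The event used does not depend on $\Gamma$, and countably many pairs $(\beta,\gamma)$ suffice. This proves (b).

For (a), enclose $\Gamma$ between two domains of the form (2.1) with $1$-regular directions, whose measures are arbitrarily close to $\mu(\Gamma)$. Apply (b) to both. □

## 8. Proof of Theorem 2.5

Let $Z\subset\Omega\cap\{|z|\le3\}$ be a compact neighbourhood of $\{1\le|z|\le2,\ \theta_1\le\arg z\le\theta_2\}$. For $\mathbf u=(u,hD_xu,\dots,(hD_x)^{m-1}u)$, the equation $(h^m(P+Q)-z)u=0$ becomes
$$hD_x\mathbf u=(\mathcal A_0+h\mathcal A_1+\mathcal B_Q)\mathbf u,\qquad \mathcal A_0\mathbf u=(u_1,\dots,u_{m-1},zA_m^{-1}u_0).$$
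Here $\mathcal A_1$ is bounded in $C^\infty$, and $\mathcal B_Q$ is linear in $Q$. We have $\mathcal B_Q=O(h|Q|)$, and $\mathcal B_Q=O(h^2|Q|)$ if $Q$ has order $\le m-2$.

Let $\mathcal M(x,y)$ be the propagator, and let $\Lambda\mathcal M$ be its action on the exterior algebra of $\mathbb C^{mn}$. In this section we use
$$D(z,Q)=\det(1-\mathcal M(2\pi,0))=\sum_k(-1)^k\operatorname{tr}\Lambda^k\mathcal M(2\pi,0).$$
Unless it vanishes identically in $z$, its zeros are the eigenvalues of $h^m(P+Q)$, with multiplicities [Na]. Gronwall's lemma gives $\ln|D|\le C/h$ for $|z|\le4$, $|Q|\le1/h$.

The eigenvalues of $\mathcal A_0$ are the roots $\xi_i$ of $q_z(x,\cdot)$, and their sum is zero. Put
$$\varphi(x)=\sum_{\operatorname{Im}\xi_i<0}|\operatorname{Im}\xi_i|,\qquad\phi(z)=\int_0^{2\pi}\varphi\,dx.$$
The identity $\mathrm{p.v.}\int_{\mathbb R}\ln|1-a/\xi|\,d\xi=\pi|\operatorname{Im}a|$ gives $\phi(z)=\int\ln|1-z/\zeta|\,d\mu(\zeta)$. Hence $\Delta\phi=2\pi\mu$.

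For $z\in Z$ the real roots are simple, and at a real root
$$\partial_x\operatorname{Im}\xi_i=|\partial_\xi q_z|^{-2}\tfrac1{2i}\{q_z,\bar q_z\}\neq0.\tag{8.1}$$
Let $\mathcal U(x,y)=\exp(-h^{-1}\int_y^x\varphi)\,\Lambda\mathcal M(x,y)$. A hat denotes the derivation that a matrix induces on the exterior algebra.

**Lemma 8.1.** *For $z\in Z$ and $0\le y\le x\le2\pi$, we have $\|\mathcal U(x,y)\|\le C\exp(C\|\mathcal B_Q\|_\infty/h)$.*

**Proof.** Near a given point $(x,z)$, choose a smooth basis in which $\mathcal A_0$ is block diagonal. Take one block for the roots in the lower half-plane at that point, one for those in the upper half-plane, and a scalar block for each real root. Using rescaled Jordan bases, we can make $\operatorname{Re}(i\mathcal A_0)$ positive definite on the first block and negative definite on the second, throughout a neighbourhood.

The largest eigenvalue of $\operatorname{Re}(i\hat{\mathcal A}_0)$ is the sum of the positive eigenvalues of $\operatorname{Re}(i\mathcal A_0)$, which equals $\varphi$. The change of basis adds $O(h)$ to the system. Gronwall's lemma and a finite covering give the result. □

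**Proposition 8.2.** *For each $z\in Z$, there is $Q_*=VD_x^\alpha$ with $\|Q_*\|_{\mathcal H}\le1$ and $\ln|D(z,Q_*)|\ge\phi(z)/h-C\ell$.*

**Proof.** By compactness we may work near one value of $z$. Choose the origin so that there are no real roots over a small fixed interval $[0,\epsilon]$.

By Hypothesis 2.4(i), the real zeros can be grouped in pairs $(x_j,\xi_j^\pm)$, $1\le j\le k$, the sign being that in (8.1). The number $k$ is bounded, and the $x_j$ may coincide. Choose $y_j=x_j+O(h)$, numbered so that the intervals $[y_j,y_j+h]$ are disjoint and in increasing order.

*Step 1: transport for $Q=0$.* At each $x$, select the roots in the lower half-plane, with one modification: the branch through $\xi_j^+$ is exchanged for the branch through $\xi_j^-$ at $y_j$ rather than at $x_j$. Since real roots are simple, the selected roots stay at distance $\ge c$ from the others. Their sum $\Xi$ satisfies $-\operatorname{Im}\Xi=\varphi+O(h)$.

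Let $e(x)$ be a unit vector spanning the top exterior power of their spectral subspace. On each interval between consecutive points of $0,y_1,\dots,y_k,2\pi$,
$$\mathcal U(x,y)e(y)=c(x,y)e(x)+O(h),\qquad|c(x,y)|\asymp1,\quad x\geq y.\tag{8.2}$$
To see this, take a smooth basis adapted to the selected and unselected roots. The off-diagonal blocks of the system are then $O(h)$. A further change of basis $1+hY(x)$, with $Y$ obtained from Sylvester's equation, makes them $O(h^2)$.

The exterior product of the selected basis vectors, multiplied by $\exp(\frac ih\int_y^x(\Xi+O(h)))$, now solves the equation with relative error $O(h^2)$. Duhamel's formula and Lemma 8.1 give (8.2).

On $[0,\epsilon]$, use the basis of Lemma 8.1. Both $\mathbb Ce$ and $e^\perp$ are invariant under $\hat{\mathcal A}_0$, and $\operatorname{Re}(i\hat{\mathcal A}_0)\le\varphi-c$ on $e^\perp$. Duhamel's formula gives
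$$\mathcal U(\epsilon,0)=\mathcal U(\epsilon,0)\Pi+O(h),\tag{8.3}$$
where $\Pi$ is the corresponding projection on $\mathbb Ce(0)$.

*Step 2: coupling the two roots of a pair.* The numbers $z/(\xi_j^\pm)^m$ are simple eigenvalues of $A_m(x_j)$. Let $\pi_\pm$ be their spectral projections, and choose $W_j=\pi_-W_j\pi_+$ of norm one. Consider
$$h^mQ(t)=\sum_jt_j\,v_j\Big(\frac{x-y_j}h\Big)W_j(hD_x)^\alpha,\qquad v_j\in C_0^\infty(]0,1[).$$
This multiplies the propagator over $[y_j,y_j+h]$ on the right by $1+t_jF_j+O(t_j^2)$, where
$$F_j=i\int_0^1v_j(u)\,e^{-iu\mathcal A_0}\mathcal B_je^{iu\mathcal A_0}\,du+O(h),\qquad\mathcal B_j\mathbf u=(0,\dots,0,-A_m^{-1}W_ju_\alpha).$$
The coefficients here are frozen at $x_j$.

Let $\Pi_\xi$ denote the spectral projections of $\mathcal A_0$. By the choice of $W_j$,
$$e^{-iu\mathcal A_0}\mathcal B_je^{iu\mathcal A_0}=\sum_{a^m=b^m=1}e^{iu(a\xi_j^+-b\xi_j^-)}\,\Pi_{b\xi_j^-}\mathcal B_j\Pi_{a\xi_j^+}.$$
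The frequency $\xi_j^+-\xi_j^-$ occurs only for $a=b=1$. Indeed, suppose $(a-1)\xi_j^+=(b-1)\xi_j^-\neq0$. Then the points $1,a,b$ of the unit circle are collinear. This forces $a=b$, and so $\xi_j^+=\xi_j^-$, which is false.

We can therefore choose $v_j$, uniformly bounded in $C^\infty$, such that
$$F_j=\Pi_{\xi_j^-}\mathcal B_j\Pi_{\xi_j^+}+O(h).$$
The leading term is nonzero, because $\xi_j^+\ne0$ and a left eigenvector of a companion matrix has nonzero last component. It maps the eigenline leaving the selection onto the eigenline entering it. By compactness,
$$\hat F_j\,e(y_j-0)=c_j\,e(y_j+0)+O(h),\qquad|c_j|\asymp1.\tag{8.4}$$

*Step 3: the Taylor coefficient.* The coefficient of $t_1\cdots t_k$ in $e^{-\phi/h}D(z,Q(t))$ is the alternating trace of
$$\mathcal U(2\pi,y_k)\hat F_k\,\mathcal U(y_k,y_{k-1})\cdots\hat F_1\,\mathcal U(y_1,0),$$
with $\mathcal U$ taken at $Q=0$. By Lemma 8.1 and (8.2)–(8.4), its modulus is at least $c>0$. This includes the case $k=0$.

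For any fixed $C_3$, Cauchy's inequality gives $t$ with $|t_j|=h^{C_3}$ and $|D(z,Q(t))|\ge ch^{C_3k}e^{\phi/h}$. By Hypothesis 2.4(ii), $\|Q(t)\|_{\mathcal H}\le Ch^{C_3-m-s}$. Take $C_3=m+s+1$. □

We can now finish the proof. Suppose first that the $Q_j$ have order $\le m-2$, and replace $\mathcal Q$ by the subspace of such operators. Lemma 8.1 and Proposition 8.2 verify the hypotheses of Proposition 6.2 with $a=1$ and $\Upsilon=\ell$. In the general case they do so with $a=\epsilon$ and $\Upsilon=h^{-\epsilon}$, for any small $\epsilon>0$.

The condition on the bracket makes each eigenvalue of $p$ a local diffeomorphism over $Z$. So $\mu$ has bounded density on $Z$. The argument leading to (7.1), now with $r=\sqrt{h\Upsilon}$, bounds the error in each dyadic annulus by
$$C(r/h+\Upsilon/r+h/r^2)\le C\sqrt{\Upsilon/h}.$$
Summing over $h=2^{-j/m}$, for $j_0(\omega)\le j\le\log_2(C\lambda)$, proves Theorem 2.5. □
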